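\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rems}[prop]{Remarks}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A uniform gap for finite homogeneous spaces]{A uniform gap between spheres and finite homogeneous metric spaces}
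\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How close can a finite homogeneous metric space come to a round sphere? Give the unit sphere $S^n$ its angular metric, and put
$$
 \delta_n=\inf\{d_{GH}(X,S^n): X\text{ is a finite homogeneous metric space}\}.
$$
Gelander \cite{Ge} showed that the Gromov--Hausdorff limits of finite homogeneous spaces are exactly the spaces with a transitive compact group of isometries $G$ whose identity component $G^\circ$ is abelian. This gives $\delta_n>0$ for each $n\ge2$, and he asked how $\delta_n$ behaves as $n$ grows. Benjamini \cite{B} recently obtained $c/(\log n)^2\le\delta_n\le\pi/4$ for large $n$, and posed the \emph{uniform gap problem}: is $\inf_{n\ge2}\delta_n$ positive?

We show that it is. This follows from a description of all compact homogeneous spaces near a sphere, with constants that do not depend on the dimension.

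\begin{thm}\label{thm:main}
There are absolute constants $\ep_0,C>0$ with the following property. Let $n\ge2$, let $X$ be a compact metric space with $d_{GH}(X,S^n)<\ep\le\ep_0$, and let $G$ be a compact group of isometries acting transitively on $X$. Then there are a continuous homomorphism $\rho:G\to\mathrm{O}(n+1)$ and a continuous $\rho$-equivariant surjection $\phi:X\to S^n$ such that
$$
 |d(\phi(x),\phi(y))-d(x,y)|\le C\ep\qquad\text{for all }x,y\in X.
$$
\end{thm}

The estimate is optimal up to the value of $C$, since any surjection $X\to S^n$ has distortion at least $2d_{GH}(X,S^n)$. As $\phi$ is onto, $X$ cannot be finite. More generally:

\begin{cor}\label{cor:gap}
If $n\ge2$ and $d_{GH}(X,S^n)<\ep_0$, then the compact metric space $X$ has no transitive compact group of isometries with abelian identity component. In particular $\delta_n\ge\ep_0$ for every $n\ge2$.
\end{cor}

The gap persists for projective spaces.

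\begin{thm}\label{thm:cross}
There is an absolute constant $c>0$ such that
$$
 d_{GH}(X,M)\ge c\cdot\diam(M)
$$
for every finite homogeneous metric space $X$ and every compact rank one symmetric space $M$ of dimension at least $2$.
\end{thm}

The next example shows why one cannot prove these results by replacing each approximate isometry of the sphere with a nearby linear one.

\begin{exam}[A variant of the Kalton--Peck map \cite{KP}]
On the unit sphere of $\C^m$ let $T(z)=(z_j|z_j|^{i\ep})_{j\le m}$, with zero coordinates left unchanged. Since $ab|\log(a/b)|\le(a^2+b^2)/2$ for $a,b>0$, the map $T$ changes inner products by at most $\ep$. Take $\ep=2\pi/\log m$. Then $T$ fixes the standard basis vectors and negates every vector $m^{-1/2}(\pm1,\dots,\pm1)$. Averaging over the signs shows that $T$ is at uniform distance at least $1$ from every real linear map.
\end{exam}

\begin{rems}
1. Gelander's proof combines a compactness argument with Turing's theorem on finite approximations of Lie groups \cite{T}, and gives no uniformity in the limit space. The argument in \cite{B}, which Benjamini credits to ChatGPT, turns the isometries of $X$ into an approximate action on $S^n$. It linearizes the maps one at a time by a theorem of Cuesta, which is where the logarithm enters, and then applies Kazhdan's stability theorem \cite{K} and Green's theorem on finite transitive sets \cite{Gr}. We keep the idea of reducing to a linear action with an almost dense orbit, but we do not linearize individual maps. We realize $X$ approximately as an orbit in a large representation, and show that this orbit is close to the unit sphere of an invariant subspace (Proposition \ref{prop:round}). This is the main new step.

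\medskip\noindent
2. For linear actions the gap is known. Green \cite{Gr} showed that the covering radius of an orbit of a finite subgroup of $\mathrm{O}(n+1)$ tends to $\pi/2$, and Lavi \cite{L} found the best such orbit in $S^2$. Gorodski, Lange, Lytchak and Mendes \cite{GLLM} proved a gap for all subgroups of $\mathrm{O}(n+1)$. We use their result (Theorem \ref{thm:GLLM} below), and through it the classification of finite simple groups. We have not computed $\ep_0$.

\medskip\noindent
3. Two of our tools are borrowed. Passing from an approximate action to the regular representation is a familiar device in stability theory; see for example \cite{DOT}. Lemma \ref{lem:correct} rests on the Hermite analysis of a Gaussian linearity test, an idea found in \cite{KM}.

\medskip\noindent
4. Other work related to \cite{Ge} concerns exact limits, such as scaling limits of transitive graphs \cite{BFT} and non-compact limits of almost homogeneous spaces \cite{Z}.
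\end{rems}

The upper bound $\pi/4$ of \cite{B} comes from cross-polytopes, and is shown there to be sharp for that family. It is not sharp in general, even asymptotically.

\begin{thm}\label{thm:upper}
There is an absolute constant $c>0$ such that $\delta_n\le\pi/4-c$ for all $n\ge2$.
\end{thm}

Thus all the $\delta_n$, $n\ge 2$, lie in a compact subinterval of $(0,\pi/4)$. We do not know whether they converge.

Throughout, the constants implied by $O(\cdot)$ are absolute, and compact groups are metrizable and carry their Haar probability measure.

\section{Some Gaussian arguments}\label{sec:gauss}

Let $H$ be a finite dimensional Euclidean space on which a compact group $G$ acts continuously by orthogonal maps, and let $0<\eta\le1/2$. By an \emph{$\eta$-projection} we mean a continuous $G$-equivariant map $P:H\to H$ such that $P(tv)=tP(v)$ for all $t\in\R$ and, writing $Qv=v-Pv$,
$$
 |\ip{Pu}{Qv}|\le\eta|u||v|\qquad\text{for all }u,v\in H.
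$$
The map $P$ need not be linear. Note that $Q$ is an $\eta$-projection too. Our goal is to find an invariant subspace on which $P$ is close to the identity on average.

\begin{lem}\label{lem:basic}
For all $u,v\in H$ the following hold, also with $P$ and $Q$ interchanged.
\begin{enumerate}
\item $|Qv|\le2|v|$.
\item $|Q(u+v)-Qu-Qv|\le4\eta(|u|+|v|)$.
\item $|Qu|\le|Qv|+4|u-v|+4\eta|v|$.
\item $|QPv|\le5\eta|v|$.
\end{enumerate}
\end{lem}

\begin{proof}
Expanding $|Pv+Qv|^2$ gives $|Pv|^2+|Qv|^2\le(1+2\eta)|v|^2$, and hence (1). For any $w\in H$,
\begin{equation}\label{eq:adjoint}
 |\ip{Qu}{w}-\ip{u}{Qw}|=|\ip{Qu}{Pw}-\ip{Pu}{Qw}|\le2\eta|u||w|.
\end{equation}
Since $\ip{u}{Qw}$ is linear in $u$, applying \eqref{eq:adjoint} to $u+v$, $u$ and $v$ gives (2). Part (3) follows from (1) and (2) on writing $u=v+(u-v)$. Finally, \eqref{eq:adjoint} gives $|\ip{QPv}{w}|\le|\ip{Pv}{Qw}|+2\eta|Pv||w|\le5\eta|v||w|$.
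\end{proof}

Let $\gamma,\gamma'$ be independent standard Gaussian vectors in $H$. For a linear operator $A$ on $H$, let $\|A\|=(\Ex|A\gamma|^2)^{1/2}$ be its Hilbert--Schmidt norm, and put
$$
 q(A)=\big(\Ex|Q(A\gamma)|^2\big)^{1/2}.
$$
The function $q$ is continuous and depends only on $AA^*$. It satisfies $q(tA)=|t|q(A)$, and $q(gAg^{-1})=q(A)$ for $g\in G$. We denote by $\Pi_W$ the orthogonal projection onto a subspace $W$, so that $\|\Pi_W\|^2=\dim W$.

\begin{lem}\label{lem:q}
Let $A,B,S$ be linear operators on $H$.
\begin{enumerate}
\item $q(B)\le q(A)+4\|A-B\|+4\eta\|A\|$.
\item If $SS^*=AA^*+BB^*$, then $q(S)\le q(A)+q(B)+4\eta(\|A\|+\|B\|)$.
\item If $BB^*\le AA^*$, then $q(B)\le q(A)+4\eta\|A\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:basic}(3). Part (2) follows from Lemma \ref{lem:basic}(2), because $S\gamma$ has the law of $A\gamma+B\gamma'$. For (3), write $AA^*=BB^*+B_1B_1^*$. Both vectors $u_\pm=B\gamma\pm B_1\gamma'$ have the law of $A\gamma$, and their average is $B\gamma$. Hence
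$$
 |Q(B\gamma)|\le\tfrac12(|Qu_+|+|Qu_-|)+2\eta(|u_+|+|u_-|),
$$
and it remains to take $L^2$ norms.
\end{proof}

The next lemma allows us to prevent errors from accumulating. An operator with moderately small $q$ can be moved to one with $q$ of order $\eta$.

\begin{lem}\label{lem:correct}
Define the operator $A'$ by $A'v=\Ex[\ip{\gamma}{v}P(A\gamma)]$. Then
$$
 \|A'-A\|\le q(A)\qquad\text{and}\qquad q(A')\le85\eta\|A\|.
$$
If $A=\Pi_V$ for an invariant subspace $V$, then $A'$ commutes with $G$ and vanishes on $V^\perp$.
\end{lem}

\begin{proof}
The function $\Phi(\gamma)=P(A\gamma)$ is odd, so its Hermite expansion has the form $\Phi=\Phi_1+\Phi_3+\cdots$, where $\Phi_1(\gamma)=A'\gamma$. The degree one component of $Q(A\gamma)$ is $(A-A')\gamma$, so the first estimate is Bessel's inequality.

By Lemma \ref{lem:basic}(2), the random vector
$$
 \Phi\Big(\frac{\gamma+\gamma'}{\sqrt2}\Big)-\frac{\Phi(\gamma)+\Phi(\gamma')}{\sqrt2}
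$$
has $L^2$ norm at most $6\eta\|A\|$. By Mehler's formula, its conditional expectation given $\gamma$ is $\sum_k(2^{-k/2}-2^{-1/2})\Phi_k(\gamma)$. For $k\ge3$ the coefficient exceeds $1/3$ in absolute value, so $\|\Phi-\Phi_1\|_{L^2}\le18\eta\|A\|$. Parts (3), (4) and (1) of Lemma \ref{lem:basic} now give
$$
 q(A')\le\|Q\Phi\|_{L^2}+4\|\Phi-\Phi_1\|_{L^2}+4\eta\|\Phi\|_{L^2}\le(5+72+8)\eta\|A\|.
$$
If $A=\Pi_V$ with $V$ invariant, then $\Phi$ is equivariant and depends only on $\Pi_V\gamma$. This gives the last assertion.
\end{proof}

\begin{prop}\label{prop:core}
Let $P$ be an $\eta$-projection with $\eta\le10^{-11}$, and suppose that $|Pv|\ge|v|/2$ for some $v\ne0$. Then there is a non-zero invariant subspace $W\subset H$ with $q(\Pi_W)\le\|\Pi_W\|/100$.
\end{prop}

\begin{proof}
Put $\theta=10^{-8}$. Call a symmetric operator $A$ \emph{admissible} if $0\le A\le I$ and $q(A)\le\theta\|A\|$. The admissible operators form a compact set. Choose one, $A$, for which $t=\|A\|^2$ is maximal. The unit vector $e=Pv/|Pv|$ satisfies $|Qe|\le10\eta$ by Lemma \ref{lem:basic}(4). So $\Pi_{\R e}$ is admissible, and $t\ge1$.

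For $g\in G$ let $\tau(g)=\tr(A^2gA^2g^{-1})$. By Cauchy--Schwarz, $\tau(g)\le\tr A^4\le t$.

\medskip\noindent{\bf Claim:} $\tau(g)\ge(1-14\theta)t$ for every $g\in G$.

\medskip
For an operator $M$, let $M^\flat$ be obtained from $(MM^*)^{1/2}$ by replacing each eigenvalue $s$ with $\min(s,1)$. Mirsky's inequality \cite{M} says that the $\ell^2$ distance between the ordered sequences of singular values of $M$ and $N$ is at most $\|M-N\|$. Consequently
\begin{equation}\label{eq:mirsky}
 \big|\,\|M^\flat\|-\|N^\flat\|\,\big|\le\|M-N\|.
\end{equation}

Let $B=(A^2+gA^2g^{-1})^{1/2}$, so that $\|B\|^2=2t$. Since $\min(s,1)\ge s-s^2/4$,
\begin{equation}\label{eq:flat}
 \|B^\flat\|^2\ge\tr B^2-\frac{\tr B^4}{4}=2t-\frac{\tr A^4+\tau(g)}2\ge\frac{3t-\tau(g)}2\ge t.
\end{equation}
By Lemma \ref{lem:q}(2), $q(B)\le(2\theta+8\eta)\sqrt t\le3\theta\sqrt t$. The operator $B'$ of Lemma \ref{lem:correct} therefore satisfies
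$$
 \|B'-B\|\le3\theta\sqrt t,\qquad\|B'\|\le2\sqrt t,\qquad q(B')\le121\eta\sqrt t.
$$
Lemma \ref{lem:q}(3) gives $q((B')^\flat)\le129\eta\sqrt t\le\theta\sqrt t/2$, while \eqref{eq:mirsky} and \eqref{eq:flat} give $\|(B')^\flat\|\ge\sqrt t/2$. Thus $(B')^\flat$ is admissible, and by maximality $\|(B')^\flat\|\le\sqrt t$. Using \eqref{eq:mirsky} again,
$$
 \|B^\flat\|^2\le(1+3\theta)^2t\le(1+7\theta)t.
$$
Comparing this with \eqref{eq:flat} proves the claim.

\medskip
Now let $\Sigma=\int_GgA^2g^{-1}\,dg$. This operator commutes with $G$, its eigenvalues $\lambda_j$ lie in $[0,1]$, and its trace is $t$. Moreover $\tr\Sigma^2=\tr(A^2\Sigma)=\int_G\tau(g)\,dg$, so the claim gives $\sum_j\lambda_j(1-\lambda_j)\le14\theta t$. Let $W$ be the sum of the eigenspaces of $\Sigma$ with eigenvalue at least $1/2$. It is invariant, so $\tr(A\Pi_W)\ge\tr(A^2\Pi_W)=\tr(\Sigma\Pi_W)$. Hence
$$
 \|A-\Pi_W\|^2\le t+\dim W-2\tr(\Sigma\Pi_W)=\sum_j\min(\lambda_j,1-\lambda_j)\le28\theta t.
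$$
In particular $\|A-\Pi_W\|\le10^{-3}\sqrt t$, and $\|\Pi_W\|\ge0.999\sqrt t>0$. By Lemma \ref{lem:q}(1),
$$
 q(\Pi_W)\le(\theta+4\cdot10^{-3}+4\eta)\sqrt t\le\|\Pi_W\|/100.\qedhere
$$
\end{proof}

\section{Round orbits}\label{sec:round}

Let $G$ and $H$ be as before. We write $S(U)$ for the unit sphere of a subspace $U$. In this section all distances are Euclidean.

\begin{defn}
An orbit $Y\subset S(H)$ is \emph{$\delta$-round} if every point $p$ in the convex hull of $Y\cup-Y$ satisfies $\dist(p,|p|Y)\le\delta$.
\end{defn}

An orbit that is $\delta$-dense in the unit sphere of a subspace is $\delta$-round. We prove an approximate converse, and then use it to turn approximate actions on spheres into linear ones.

\begin{prop}\label{prop:round}
There is an absolute constant $\delta_*>0$ such that every $\delta$-round orbit $Y$, with $0<\delta\le\delta_*$, is at Hausdorff distance $O(\delta)$ from $S(U)$ for some irreducible invariant subspace $U\subset H$.
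\end{prop}

\begin{proof}
\emph{Step 1: an approximate projection.} Let $D$ be the convex hull of $Y\cup-Y$. It is compact, symmetric and invariant. For $|v|=1/2$ let $Pv$ be the point of $D$ nearest to $v$, and extend $P$ to $H$ by homogeneity. Then $P$ is continuous, odd and equivariant, and it fixes $Y$ pointwise. As $0\in D$, we have $|Pv|\le|v|$ and $|Qv|\le|v|$. Also $Pv\in2|v|D$, so roundness gives
\begin{equation}\label{eq:cone}
 \dist(Pv,|Pv|Y)\le2\delta|v|.
\end{equation}

Let $|v|=1/2$ and $y\in Y$. Each of the points $Pv\pm y/2$ belongs to $\frac32D$ and has norm at most $1$. By roundness it is within $3\delta/2$ of a point $w\in D$. The nearest point property gives $\ip{Qv}{w-Pv}\le0$, and therefore
$$
 \pm\tfrac12\ip{Qv}{y}\le\tfrac32\delta|Qv|\le\tfrac32\delta|v|.
$$
By homogeneity and convexity, $|\ip{Qv}{p}|\le3\delta|v|$ for all $v\in H$ and $p\in D$. Since $Pu\in2|u|D$, the map $P$ is an $\eta$-projection with $\eta=6\delta$.

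Transitivity on $Y$ will be used through the following observation:
\begin{equation}\label{eq:trans}
 \begin{gathered}
 \text{if $V\ne0$ is invariant and $q(\Pi_V)\le\alpha\|\Pi_V\|$,}\\
 \text{then $\dist(y,V)\le2\alpha+2\delta$ for all $y\in Y$.}
 \end{gathered}
\end{equation}
Indeed, the assumption implies that some $w\in S(V)$ has $|Qw|\le\alpha$. By \eqref{eq:cone}, $w$ is within $2\alpha+2\delta$ of a point of $Y$, and the distance to $V$ is constant on $Y$.

\medskip
\emph{Step 2: $Y$ lies near an irreducible subspace.} Let $W$ be given by Proposition \ref{prop:core}. Call an invariant subspace $V\subset W$ \emph{large} if $\dim V\ge\frac13\dim W$. For a large $V$, Lemma \ref{lem:q}(3) gives
$$
 q(\Pi_V)\le\sqrt3\,(10^{-2}+4\eta)\|\Pi_V\|\le\|\Pi_V\|/50,
$$
so by \eqref{eq:trans} all of $Y$ is within $1/20$ of $V$. It follows that two large subspaces cannot be orthogonal.

Write $W$ as an orthogonal sum of irreducible subspaces. If none of them were large, a partial sum would have dimension between $\frac13\dim W$ and $\frac23\dim W$. Both it and its orthogonal complement in $W$ would then be large. So there is a large irreducible subspace $V$.

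Let $L=(\Pi_V)'$ be given by Lemma \ref{lem:correct}. Then $\|L-\Pi_V\|\le\|\Pi_V\|/50$ and $q(L)\le85\eta\|\Pi_V\|\le100\eta\|L\|$. The symmetric operator $L^*L$ commutes with $G$ and vanishes on $V^\perp$, so it equals $\lambda^2\Pi_V$ for some $\lambda>0$. Hence $U=L(V)$ is invariant and irreducible, and $LL^*=\lambda^2\Pi_U$. We conclude that
\begin{equation}\label{eq:U}
 q(\Pi_U)\le100\eta\|\Pi_U\|.
\end{equation}
By \eqref{eq:trans}, every point of $Y$ is within $O(\delta)$ of $U$, and hence of $S(U)$.

\medskip
\emph{Step 3: all of $S(U)$ lies near $Y$.} For $u\in U$ put $P_Uu=\Pi_UPu$ and $Q_Uu=u-P_Uu=\Pi_UQu$. By \eqref{eq:cone} and Step 2,
\begin{equation}\label{eq:perp}
 |\Pi_{U^\perp}Qu|=|\Pi_{U^\perp}Pu|=O(\delta)|u|.
\end{equation}
For $u,v\in U$ we have
$$
 \ip{P_Uu}{Q_Uv}=\ip{Pu}{Qv}-\ip{\Pi_{U^\perp}Pu}{\Pi_{U^\perp}Qv}.
$$
Thus $P_U$ and $Q_U$ are $\eta'$-projections of $U$, with $\eta'=O(\delta)$. We take $\delta_*$ so small that $\eta,\eta'\le10^{-11}$.

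Suppose that $|Q_Uv|\ge|v|/2$ for some non-zero $v\in U$, and apply Proposition \ref{prop:core} with $Q_U$ in the role of $P$. Since $U$ is irreducible, the resulting subspace is $U$ itself. So a standard Gaussian vector $\gamma_U$ of $U$ satisfies $\|P_U\gamma_U\|_{L^2}\le\sqrt{\dim U}/100$. On the other hand, $\|Q_U\gamma_U\|_{L^2}\le100\eta\sqrt{\dim U}$ by \eqref{eq:U}. This is impossible, because $P_U\gamma_U+Q_U\gamma_U=\gamma_U$ has $L^2$ norm $\sqrt{\dim U}$.

Therefore $|Q_Uv|\le|v|/2$ for all $v\in U$. Lemma \ref{lem:basic}(4) now gives
$$
 |Q_Uv|\le|P_UQ_Uv|+|Q_UQ_Uv|\le5\eta'|v|+\tfrac12|Q_Uv|,
$$
so $|Q_Uv|\le10\eta'|v|$. By \eqref{eq:perp}, $|Qv|=O(\delta)$ for every $v\in S(U)$, and then $\dist(v,Y)=O(\delta)$ by \eqref{eq:cone}.
\end{proof}

We shall combine this with the gap for linear actions.

\begin{thm}[{\cite[Main Theorem]{GLLM}}]\label{thm:GLLM}
There is an absolute constant $c_*>0$ such that, for every $n\ge2$ and every group $\Gamma$ acting isometrically on $S^n$, the diameter of $S^n/\Gamma$ is either $0$ or at least $c_*$.
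\end{thm}

\begin{prop}\label{prop:linear}
There is an absolute constant $\ep_1>0$ with the following property. Let $n\ge2$ and $0<\ep\le\ep_1$. Let $G$ be a compact group, and let $f:G\to S^n$ be a Borel map with $\ep$-dense image such that
$$
 |\ip{f(gh)}{f(gk)}-\ip{f(h)}{f(k)}|\le\ep\qquad\text{for all }g,h,k\in G.
$$
Then there are a continuous homomorphism $\rho:G\to\mathrm{O}(n+1)$, whose image is transitive on $S^n$, and a point $u\in S^n$, such that
$$
 \ip{\rho(h)u}{\rho(k)u}=\ip{f(h)}{f(k)}+O(\ep)\qquad\text{for all }h,k\in G.
$$
Moreover, $\rho(k)u=u$ for every $k$ that satisfies $f(gk)=f(g)$ for all $g\in G$.
\end{prop}

We need a well known consequence of the Borsuk--Ulam theorem. Sharper statements can be found in \cite{LMS}.

\begin{lem}\label{lem:BU}
If a map $F:S^m\to S^l$, not necessarily continuous, changes every inner product by less than $1/2$, then $m\le l$.
\end{lem}

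\begin{proof}
Take a finite $\frac1{10}$-dense set $\{p_j\}\subset S^m$ and a continuous odd function $\chi$ that vanishes on $[0,1/2]$ and is positive on $(1/2,1]$. The map $\Psi(p)=\sum_j\chi(\ip{p}{p_j})F(p_j)$ from $S^m$ to $\R^{l+1}$ is continuous and odd. In the sum $\ip{\Psi(p)}{F(p)}$ every term is non-negative and at least one is positive. So $\Psi$ has no zero, and $m\le l$ by the Borsuk--Ulam theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The following remark will be used twice. Let $x$ be a unit vector in an orthogonal representation of $G$, at distance $b<1$ from a closed invariant subspace, and let $x'$ be its normalized projection to that subspace. Then $x=\sqrt{1-b^2}\,x'+w$, where $w$ is orthogonal to the subspace and $|w|=b$. Hence the stabilizer of $x$ fixes $x'$, and
\begin{equation}\label{eq:compress}
 |x-x'|\le2b,\qquad|\ip{hx'}{kx'}-\ip{hx}{kx}|\le2b^2\quad(h,k\in G).
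\end{equation}

Let $G$ act on $L^2(G;\R^{n+1})$ by $(h\xi)(g)=\xi(gh)$. Then $f$ is a unit vector of this space. Integrating the hypothesis over $g$ shows that $\ip{hf}{kf}$ is within $\ep$ of $\ip{f(h)}{f(k)}$. By the Peter--Weyl theorem there is a finite dimensional invariant subspace $H$ with $\dist(f,H)\le\sqrt\ep$. The normalized projection $x$ of $f$ to $H$ satisfies
\begin{equation}\label{eq:gram}
 |\ip{hx}{kx}-\ip{f(h)}{f(k)}|\le3\ep\qquad(h,k\in G).
\end{equation}

We check that $Gx$ is $8\sqrt\ep$-round. Let $p=\sum_ia_ih_ix$ be a finite sum with $\sum_i|a_i|\le1$, and put $y=\sum_ia_if(h_i)\in\R^{n+1}$. Choose $h\in G$ with $|y-|y|f(h)|\le\ep$. The vector $p-|y|hx$ is a combination of points of $Gx$ whose coefficients have absolute sum at most $2$. Expanding its squared norm and using \eqref{eq:gram}, we get
$$
 \big|p-|y|hx\big|^2\le\big|y-|y|f(h)\big|^2+12\ep\le16\ep.
$$
Hence $||p|-|y||\le4\sqrt\ep$, and so $|p-|p|hx|\le8\sqrt\ep$, as required.

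By Proposition \ref{prop:round}, $Gx$ is at Hausdorff distance $O(\sqrt\ep)$ from $S(U)$ for an invariant subspace $U$. Let $u$ be the normalized projection of $x$ to $U$. By \eqref{eq:compress} and \eqref{eq:gram}, the orbit $Gu$ is $O(\sqrt\ep)$-dense in $S(U)$, and
$$
 \ip{hu}{ku}=\ip{f(h)}{f(k)}+O(\ep).
$$
Also, the stabilizer of $f$ fixes $u$.

Matching $f(h)$ with $hu$ and using density on both sides, we obtain maps $S^n\to S(U)$ and $S(U)\to S^n$ that change inner products by $O(\sqrt\ep)$. For small $\ep_1$, Lemma \ref{lem:BU} gives $\dim U=n+1$. Identify $U$ with $\R^{n+1}$, and let $\rho$ be the representation on $U$. The quotient $S^n/\rho(G)$ has diameter $O(\sqrt\ep)$. For small $\ep_1$, Theorem \ref{thm:GLLM} forces this diameter to vanish. Since $\rho(G)$ is compact, it is transitive.
\end{proof}

\section{Proofs of the main results}

Recall that $2d_{GH}(X,Y)$ is the infimum of the distortions of correspondences between $X$ and $Y$.

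\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a correspondence between $X$ and $S^n$ of distortion less than $2\ep$. Partition $X$ into finitely many Borel sets of diameter at most $\ep$. Let $F:X\to S^n$ send each piece to a single point that corresponds to some point of that piece. Then $F$ is Borel, has distortion at most $4\ep$, and has $3\ep$-dense image.

Fix $x_0\in X$ and put $f(g)=F(gx_0)$. As $G$ acts transitively by isometries, $f$ satisfies the hypotheses of Proposition \ref{prop:linear} with $8\ep$ in place of $\ep$, provided $\ep_0\le\ep_1/8$. Let $\rho$ and $u$ be given by that proposition. The stabilizer of $x_0$ fixes $u$, so $\phi(gx_0)=\rho(g)u$ defines a continuous equivariant map. It is onto because $\rho(G)$ is transitive, and
$$
 \ip{\phi(x)}{\phi(z)}=\ip{F(x)}{F(z)}+O(\ep)\qquad(x,z\in X).
$$
Using the surjectivity of $\phi$ and the density of $F(X)$, we obtain for either sign
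\begin{align*}
 |\phi(x)\pm\phi(y)|&=\sup_{z\in X}\ip{\phi(x)\pm\phi(y)}{\phi(z)}\\
 &=\sup_{z\in X}\ip{F(x)\pm F(y)}{F(z)}+O(\ep)\\
 &=|F(x)\pm F(y)|+O(\ep).
\end{align*}
Unit vectors $p,p'$ at angle $\alpha$ satisfy $(|p+p'|,|p-p'|)=2(\cos\frac\alpha2,\sin\frac\alpha2)$, so $\alpha$ is a Lipschitz function of this pair. Therefore
$$
 d(\phi(x),\phi(y))=d(F(x),F(y))+O(\ep)=d(x,y)+O(\ep).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Let $G$ be a transitive compact group of isometries of $X$, and let $\rho$ be given by Theorem \ref{thm:main}. The compact Lie group $\rho(G)$ is transitive on the connected manifold $S^n$, hence so is $\rho(G)^\circ=\rho(G^\circ)$. If $G^\circ$ were abelian, $S^n$ would be a torus, which is false for $n\ge2$.
\end{proof}

To treat projective spaces we lift approximate isometries to the sphere. Let $\K\in\{\R,\C,\HH\}$ and $V=\K^{n+1}$, with scalars acting on the right. For a $\K$-subspace $E\subset V$, give its projective space $\PP(E)$ the metric $d([x],[y])=\arccos|\ip{x}{y}_\K|$, where $x,y$ are unit vectors. Dimensions of subspaces are taken over $\K$. Let $Z$ be the group of central unit scalars. It is the circle if $\K=\C$, and $\{\pm1\}$ otherwise.

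By a \emph{symmetry} $J:E\to V$ we mean a norm preserving map that is $\K$-linear or, if $\K=\C$, possibly conjugate linear. Thus $J(x\lambda)=J(x)\sigma(\lambda)$, where the \emph{type} $\sigma$ is the identity or complex conjugation. We write $[J]$ for the induced map $\PP(E)\to\PP(V)$, and we compare symmetries in the uniform metric on $S(E)$. We use the classical description of the isometries of $\PP(E)$ for $\dim E\ge3$ (Wigner's theorem, see \cite{Ba}): each is induced by a symmetry $E\to E$, which is unique up to a factor in $Z$.

\begin{lem}\label{lem:wigner}
For every $\kappa>0$ there is $\tau>0$, independent of $n$, such that the following hold whenever $3\le\dim E\le7$.
\begin{enumerate}
\item Every map $T:\PP(E)\to\PP(V)$ of distortion at most $\tau$ is uniformly $\kappa$-close to $[J]$ for some symmetry $J$.
\item If $J,J':E\to V$ are symmetries and $[J],[J']$ are uniformly $\tau$-close, then $J$ and $J'$ have the same type, and $J'$ is $\kappa$-close to $Jz$ for some $z\in Z$.
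\end{enumerate}
\end{lem}

\begin{proof}
For (1), take a sequence of counterexamples $T_i$ with distortion tending to $0$. We may assume that $E$ is fixed, with orthonormal basis $(e_j)$. Unit representatives of the points $T_i[e_j]$ are within $o(1)$ of an orthonormal basis of a subspace $E_i$. Since $\sum_j\cos^2d([x],[e_j])=1$ on $\PP(E)$, the image of $T_i$ is within $o(1)$ of $\PP(E_i)$. After moving $T_i$ by $o(1)$ and identifying $E_i$ with $E$, we have self-maps of $\PP(E)$ with distortion $o(1)$. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a distance preserving self-map. Such a map of a compact space is onto, so it is induced by a symmetry. This is a contradiction.

In (2), the images of $J$ and $J'$ span a space of dimension at most $14$, so we may take $E$ and $V$ fixed. The assertion then follows from the compactness of the set of symmetries and the uniqueness recalled above.
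\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Suppose that $d_{GH}(X_i,M_i)\to0$, where the $X_i$ are finite and homogeneous and the $M_i$ are compact rank one symmetric spaces of dimension at least $2$ and diameter $\pi/2$. By Corollary \ref{cor:gap}, only finitely many $M_i$ are spheres. By \cite[Corollary 1.3]{Ge}, which says that a manifold approximable by finite homogeneous spaces is a torus, only finitely many are the Cayley plane. So we may assume that $M_i=\PP(\K^{n_i+1})$ with $\K$ fixed and $n_i\ge2$.

We drop the index $i$. The notation $a\approx b$ will mean that the distance from $a$ to $b$ tends to $0$ with $i$, uniformly in all the other variables. Let $G=\Isom(X)$. Transporting its action through a correspondence gives self-maps $T_g$ of $\PP(V)$ of distortion $o(1)$. They satisfy $T_gT_h\approx T_{gh}$, and each set $\{T_gp:g\in G\}$ is $o(1)$-dense.

\medskip
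\emph{Step 1: lifting the maps.} Fix a $3$-dimensional subspace $E_0\subset V$. For each $g\in G$ and each $E\supset E_0$ of dimension at most $7$, Lemma \ref{lem:wigner}(1) provides a symmetry $J_{g,E}$ with $[J_{g,E}]\approx T_g$ on $\PP(E)$. By part (2) of the lemma, its type $\sigma_g$ does not depend on $E$, and after multiplying by elements of $Z$ we may assume $J_{g,E}|_{E_0}\approx J_{g,E_0}$. If $E\subset E'$, then $J_{g,E'}|_E\approx J_{g,E}z$ for some $z\in Z$, and restricting to $E_0$ shows that $z\approx1$. Define
$$
 L_gx=J_{g,E_0+x\K}(x)\qquad(x\in S(V)).
$$
Then $L_g\approx J_{g,E}$ on $S(E)$ for every $E$ as above. Any two vectors lie in such an $E$, so $L_g$ changes inner products over $\R$ by $o(1)$. Also $[L_gx]\approx T_g[x]$, and $L_g(x\lambda)=(L_gx)\sigma_g(\lambda)$ for every unit scalar $\lambda$.

Let $E\supset E_0$ have dimension at most $4$, and put $E'=E_0+J_{h,E}(E)$. On $S(E)$ we have $L_gL_h\approx J_{g,E'}J_{h,E}$. The right hand side is a symmetry whose induced map is $\approx T_{gh}$. By Lemma \ref{lem:wigner}(2), $\sigma_g\sigma_h=\sigma_{gh}$, and $L_gL_hx\approx(L_{gh}x)z_E$ on $S(E)$ for some $z_E\in Z$. Restricting to $E_0$ gives $z_E\approx z_{E_0}$. Writing $c(g,h)=z_{E_0}$, we obtain
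\begin{equation}\label{eq:cocycle}
 L_gL_hx\approx(L_{gh}x)\,c(g,h)\qquad(x\in S(V)).
\end{equation}

\emph{Step 2: extending the group.} Computing $L_gL_hL_kx$ in two ways gives
$$
 \partial c(g,h,k):=\sigma_g(c(h,k))\,c(gh,k)^{-1}c(g,hk)\,c(g,h)^{-1}\approx1.
$$
If $Z=\{\pm1\}$, then $\partial c=1$ for large $i$. If $Z$ is the circle, write $\partial c=\exp(\sqrt{-1}\,\theta)$ with $\theta\approx0$, and let $G$ act on $\R$ by the signs corresponding to the $\sigma_g$. The coboundary $\partial\theta$ is small and takes values in $2\pi\mathbb{Z}$, so it vanishes for large $i$. Averaging the identity $\partial\theta=0$ over its last variable shows that
$$
 \beta(g,h)=\frac1{|G|}\sum_{l\in G}\theta(g,h,l)
$$
satisfies $\partial\beta=-\theta$. Since $\beta\approx0$, we may replace $c$ by $c\exp(\sqrt{-1}\,\beta)$ without affecting \eqref{eq:cocycle}. So in all cases we may assume that $\partial c=1$.

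The rule $(z,g)(z',h)=(z\sigma_g(z')c(g,h),gh)$ now makes $Z\times G$ a compact Lie group. Put $(z,g)*x=(L_gx)z$. If $\K=\R$ or $\C$, call this group $\widehat G$. If $\K=\HH$, let $\widehat G$ be its direct product with the group of unit quaternions, where a unit quaternion $\lambda$ acts by $x\mapsto x\lambda^{-1}$; these maps commute with the $L_g$. In each case $\dim\widehat G=\dim_\R\K-1$. The maps $x\mapsto a*x$, for $a\in\widehat G$, change real inner products by $o(1)$, and $a*(b*x)\approx(ab)*x$.

Fix $x_0\in S(V)$ and put $f(a)=a*x_0$. This map is continuous. Its image contains $(L_gx_0)\lambda$ for all $g\in G$ and all unit scalars $\lambda$, so it is $o(1)$-dense in $S(V)$. Also $f(ab)\approx a*f(b)$. For large $i$, Proposition \ref{prop:linear} therefore yields a transitive linear action of $\widehat G$ on $S(V)$. This is impossible, since $\dim S(V)>\dim\widehat G$.
\end{proof}

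It remains to establish the upper bound.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $d_{\rm Ham}$ be the normalized Hamming distance on $\{\pm1\}^N$. By the theorem of Plan and Vershynin on random hyperplane tessellations \cite[Theorem 1.2]{PV}, there is an absolute integer $k\ge100$ such that, for every $n\ge 2$ and $N=kn$, some map $F_0:S^n\to\{\pm1\}^N$ satisfies
$$
 |d_{\rm Ham}(F_0(p),F_0(p'))-d(p,p')/\pi|\le1/100\qquad(p,p'\in S^n).
$$
In particular $F_0(-p)$ is within $1/100$ of $-F_0(p)$. Changing $F_0$ at one point of each antipodal pair, we may assume that it is odd, with error $3/100$ in place of $1/100$.

We first make this map surjective. Put $r=2^{-k}/3$. A ball of radius $t\le\pi/2$ in $\R P^n$ occupies at most the fraction
$$
 \frac{\int_0^ts^{n-1}\,ds}{\int_0^{\pi/2}(2s/\pi)^{n-1}\,ds}\le t^n
$$
of the total volume. So a maximal $3r$-separated subset of $\R P^n$ has at least $(3r)^{-n}=2^N$ points. Choose points $p_y\in S^n$, indexed by $y\in\{\pm1\}^N$, such that all the points $\pm p_y$ are $3r$-separated. On the open $r$-ball about $\pm p_y$ let $s(p)=1-d(p,\pm p_y)/r$, and define $F(p)$ by replacing the first $\lfloor Ns(p)\rfloor$ coordinates of $F_0(p)$ with those of $\pm y$. Outside these balls let $s=0$ and $F=F_0$. Then $F$ is odd, and it is onto because $F(p_y)=y$.

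Put $b=r/10$. Two points at distance at most $b$ cannot lie in different balls, and $s$ is $r^{-1}$-Lipschitz. Hence $d(p,p')\le b$ implies
\begin{equation}\label{eq:near}
 d_{\rm Ham}(F(p),F(p'))\le\frac b\pi+\frac3{100}+\frac1{10}+\frac1N<\frac12.
\end{equation}

For a sufficiently large $m$, write each fibre $F^{-1}(y)$ as a union of non-empty sets $A_{y,1},\dots,A_{y,m}$ of diameter at most $1$, allowing repetitions. Let $X=\{\pm1\}^N\times\{1,\dots,m\}$. Declare distinct points $(y,j)$ and $(y',j')$ to be at distance $(\pi-b)/2$ if $d_{\rm Ham}(y,y')<1/2$, and at distance $(\pi+b)/2$ otherwise. The ratio of these two values is less than $2$, so this is a metric. The group $\{\pm1\}^N\times\mathbb{Z}/m$ acts transitively on $X$ by isometries.

Let $(y,j)$ correspond to the points of $A_{y,j}$, and take $p\in A_{y,j}$ and $p'\in A_{y',j'}$. There are three cases.
\begin{itemize}
\item If $(y,j)=(y',j')$, then $d(p,p')\le1$.
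\item If the two points of $X$ are distinct and $d_{\rm Ham}(y,y')<1/2$, then $d(p,p')\le\pi-b$. Otherwise \eqref{eq:near}, applied to $p$ and $-p'$, would give $d_{\rm Ham}(y,-y')<1/2$.
\item If $d_{\rm Ham}(y,y')\ge1/2$, then $d(p,p')\ge b$ by \eqref{eq:near}.
\end{itemize}
In each case $d(p,p')$ differs from the distance in $X$ by at most $(\pi-b)/2$. Therefore $\delta_n\le\pi/4-b/4$, and $b$ does not depend on $n$.
\end{proof}

\end{document}
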